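\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Bipartite cuts in sparse graphs and planar rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it bipartite cut} of a graph is a set of vertices that induces a bipartite graph and whose removal leaves a disconnected graph. Bogdanov, Neustroeva, Sokolov, Volostnov, Russkin and Voronov conjectured that every graph with $n\ge4$ vertices and fewer than $3n-6$ edges has such a cut, and proved this for fewer than $(80n-134)/31$ edges. We prove it for fewer than $(19n-34)/7$ edges, which raises the leading constant from about $2.581$ to about $2.714$. The proof removes a heavy independent set and counts circuits of the planar rigidity matroid in what remains.

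We do not settle the conjecture in general. We do prove it, together with the stronger forest cut conjecture, for graphs in which every subgraph on $k\ge4$ vertices has fewer than $3k-6$ edges.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m$ edges. A set $S\subset V$, possibly empty, is a {\it cut} if $G-S$ has at least two components. We call $S$ a {\it stable cut}, a {\it forest cut}, or a {\it bipartite cut} if $G[S]$ is edgeless, acyclic, or bipartite, respectively.

How few edges force a cut of one of these kinds? For stable cuts the answer is due to Chen and Yu~\cite{CY}: it suffices that $m<2n-3$. For the other two kinds the threshold is at most $3n-6$. Indeed, start with a triangle and repeatedly join a new vertex to an existing triangle. The resulting graph has $3n-6$ edges, and each of its cuts contains a triangle. Chernyshev, Rauch and Rautenbach~\cite{CRR} conjectured that $m<3n-6$ forces a forest cut (according to~\cite{NVV}, Kaneko had proposed this in 2003). Bogdanov et al.~\cite{B+} posed the weaker conjecture that, for $n\ge4$, it forces a bipartite cut. They found a forest cut when $m<(19n-28)/8$, and a bipartite cut when $m<(80n-134)/31$.

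In this paper we show that $m<(19n-34)/7$ forces a bipartite cut (Theorem~\ref{main}). We also prove both conjectures when the edge count is imposed on all subgraphs with at least four vertices (Theorem~\ref{hereditary}). Our arguments do not prove either conjecture in full.

Our main tool is combinatorial rigidity. The number $3n-6$ suggests rigidity in three dimensions, but two copies of $K_5$ joined by a perfect matching are flexible in $\mathbb R^3$ and have no bipartite cut. We work in the plane instead. If $G$ has no bipartite cut and $I$ is independent, then $G-I$ has no stable cut, so it is rigid in the plane (see Section~\ref{sec:rigid}). We therefore gain edges both at the vertices of $I$ and in the copies of $K_4$ that avoid $I$. In Section~\ref{sec:main} we show that the two gains add up to at least $5n/7$.

\section{Stable cuts and rigid graphs}\label{sec:rigid}

We need only the combinatorial description of the generic rigidity matroid of the plane, given by the theorem of Pollaczek-Geiringer and Laman (see~\cite{Lam}). A set of edges is independent in this matroid if each of its subgraphs on $k\ge2$ vertices has at most $2k-3$ edges. A graph on $h\ge2$ vertices is {\it rigid} if its rank is $2h-3$. By a {\it circuit} we always mean a minimal dependent graph of this matroid. Every circuit has minimum degree at least three, and $K_4$ is a circuit.

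We use the following strengthening of the theorem of Chen and Yu.

\begin{theorem}[Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon~\cite{C+}]\label{stable}
Every graph on at least two vertices that is not rigid has a stable cut.
\end{theorem}

\begin{lemma}\label{count}
Let $H$ be a graph on $h\ge2$ vertices with no stable cut. Let $R_4$ be the set of vertices that lie in a copy of $K_4$ in $H$, and let $R_7$ be the set of the other vertices that lie in a circuit of $H$ with at most seven vertices. Then
$$
|E(H)|\ge 2h-3+\tfrac14|R_4|+\tfrac17|R_7|.
$$
\end{lemma}
\begin{proof}
Choose copies of $K_4$ one at a time, each containing a vertex not covered before, until $R_4$ is covered. Continue with circuits on at most seven vertices until $R_7$ is covered too. This yields at least $|R_4|/4+|R_7|/7$ circuits, each with an edge that belongs to none of the earlier ones. Deleting these edges in reverse order preserves the rank, which is $2h-3$ by Theorem~\ref{stable}.
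\end{proof}

\section{Minimal bad graphs}\label{sec:bad}

\begin{definition}
A graph with $n\ge4$ vertices and $m$ edges is {\it bad} if $m<(19n-34)/7$ and it has no bipartite cut.
\end{definition}

Throughout this section, $G$ is a bad graph with as few vertices as possible. For $A\subset V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and put $N[v]:=N(v)\cup\{v\}$. We identify a set of vertices with the graph it induces, and call $N(v)$ the {\it link} of $v$. A vertex is {\it simplicial} if its link is complete. A {\it tetrahedron} is a copy of $K_4$, and $\tau(v)$ is the number of tetrahedra containing $v$. Cycles need not be induced.

Consider the operations of identifying two nonadjacent vertices (and merging parallel edges) and of deleting a simplicial vertex. A bipartite cut of the new graph gives one of the old graph: take its preimage in the first case, and the same set in the second. Hence, by minimality:
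\begin{quote}
$(*)$\quad No sequence of these operations turns $G$ into a graph with $n-k\ge4$ vertices, where $k\ge1$, and at most $m-19k/7$ edges.
\end{quote}
Both operations, and part (b) of the next lemma, come from~\cite{B+}.

\begin{lemma}\label{basic}
(a) If $A\subset V$ is nonempty and bipartite, then $N(A)$ contains an odd cycle.

\noindent(b) Two nonadjacent vertices have at most two common neighbors, and no vertex is simplicial.

\noindent(c) Every $4$-cycle in a link spans a $K_4$.

\noindent(d) If $uv\in E$ and $u$ has at most one neighbor outside $N[v]$, then $N(v)\setminus\{u\}$ contains an odd cycle.
\end{lemma}
\begin{proof}
We first check, by the familiar count for uniquely colorable graphs, that $G$ is not $4$-colorable. Otherwise $V$ splits into four nonempty independent sets. The union of any two is connected, since the other two do not form a cut. Summing over the six pairs gives $m\ge3n-6\ge(19n-34)/7$, a contradiction. In particular, $n\ge5$.

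(a) If $N(A)$ is bipartite, then it is not a cut. So $V=A\cup N(A)$, and $G$ is $4$-colorable.

(b) By (a), all degrees are at least three. A failure of either assertion would let us remove one vertex and at least three edges, contrary to $(*)$.

(c) Opposite vertices of such a cycle have three common neighbors in $G$.

(d) A neighbor of $u$ outside $N[v]$ has at most one neighbor in $N(v)\setminus\{u\}$, by (b). It therefore does not lie on the odd cycle in $N(\{u,v\})$ given by (a).
\end{proof}

It follows that all degrees are at least four. A vertex $u$ of degree four lies in exactly one tetrahedron and in no $K_5$. We write $x_u$ for its neighbor outside that tetrahedron.

Now let $v$ have degree five. If $v$ lies in a $K_5$, then by (b) and (c) every tetrahedron containing $v$ lies in that $K_5$. Otherwise its link has no $4$-cycle, and there are three possibilities.
\begin{itemize}
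\item $\tau(v)=0$. The link is a chordless $5$-cycle.
\item $\tau(v)=1$. We call $v$ {\it plain}.
\item $\tau(v)=2$. The link consists of two triangles with one common vertex, and has no further edges. We call $v$ a {\it bowtie}, and the common vertex its {\it center}.
\end{itemize}

\begin{lemma}\label{hinge}
Suppose that $\deg v\le6$ and that the link of $v$ contains no $K_4$. If $u$ lies in two triangles of this link, then $\deg u\ge7$. In particular, the center of a bowtie has degree at least seven.
\end{lemma}
\begin{proof}
The link has no $4$-cycle. So the two triangles, $uab$ and $ua'b'$, share only $u$, there is no edge between $\{a,b\}$ and $\{a',b'\}$, and a sixth vertex of the link has at most one neighbor among $a,b,a',b'$. Thus $N(v)\setminus\{u\}$ is a forest. By Lemma~\ref{basic}(d), $u$ has two neighbors outside $N[v]$, in addition to $v,a,b,a',b'$.
\end{proof}

\begin{lemma}\label{four}
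(a) If $\deg u=4$, then every other vertex of its tetrahedron is a bowtie or has degree at least six.

\noindent(b) A bowtie has at most one neighbor of degree four.
\end{lemma}
\begin{proof}
(a) Let $v$ be such a vertex, with $\deg v\le5$. By Lemma~\ref{basic}(d), $N(v)\setminus\{u\}$ contains a triangle. So $\tau(v)\ge2$ and $\deg v=5$. Since $u$ lies in no $K_5$, the vertex $v$ is a bowtie.

(b) Suppose that a bowtie $v$ with center $c$ has two neighbors $u,u'$ of degree four. By (a), the triangles of its link are of the form $cub$ and $cu'b'$. The vertices $x:=x_u$ and $x':=x_{u'}$ lie outside $N[v]$, so each has at most one neighbor on the induced path $bcb'$. The set
$$
N(\{u,v,u'\})=\{b,c,b',x,x'\}
$$
contains a cycle. Hence $x$ and $x'$ are distinct and adjacent, and they have unique neighbors $p$ and $p'$ on that path.

Identify $x$ with $v$. Then identify $x'$ with $c$ if $p'\ne c$, and with $b'$ if $p'=c$. The five edges $xu$, $x'u'$, $xp$, $x'p'$, $xx'$ all merge with existing edges. Now $u$ and $u'$ are nonadjacent simplicial vertices of degree three, and we delete them. We have removed four vertices and at least $11>4\cdot19/7$ edges, contrary to $(*)$.
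\end{proof}

\begin{lemma}\label{five}
Let $y,z$ be adjacent vertices of degree five.

\noindent(a) We cannot have $\tau(y)=\tau(z)=0$.

\noindent(b) Suppose that $y$ and $z$ are plain and lie in the same tetrahedron. Its other two vertices can be named $c,c'$ so that $\deg c\ge7$, and so that $(N[y]\cup N[z])\setminus\{c'\}$ is the vertex set of a circuit on seven vertices, all of degree at least five in $G$.
\end{lemma}
\begin{proof}
(a) Otherwise both links are chordless $5$-cycles, and together they give a spanning $6$-cycle of $N(\{y,z\})$. It has no chord, by Lemma~\ref{basic}(b). This contradicts Lemma~\ref{basic}(a).

(b) Let $A$ and $B$ be the pairs of neighbors of $y$ and of $z$, respectively, outside the tetrahedron. The four-vertex graphs $N(y)\setminus\{z\}$ and $N(z)\setminus\{y\}$ have no triangle, so they are bipartite. By Lemma~\ref{basic}(d), $A\cap B=\emptyset$. By Lemma~\ref{basic}(b), each vertex of $A$ has at most one neighbor in $B\cup\{c,c'\}$, and each vertex of $B$ has at most one neighbor in $A\cup\{c,c'\}$.

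An odd cycle in $N(\{y,z\})$ meets both $A$ and $B$, and so uses an edge inside $A$ and an edge inside $B$. After renaming, it is $caa'b'b$, where $A=\{a,a'\}$ and $B=\{b,b'\}$. The same restrictions show that the cycle is chordless and that $c'$ has no neighbor in $A\cup B$.

The only neighbor of $y$ outside $N[c]$ is $a'$, so $N(c)\setminus\{y\}$ contains an odd cycle. This graph contains the independent set $\{a,b,c'\}$ and the vertex $z$, whose only neighbors in it are $b$ and $c'$. With at most one further vertex it would be bipartite. Hence $\deg c\ge7$.

If a vertex of $A$ had degree four, its tetrahedron would avoid the plain vertex $y$. It would then contain both neighbors of that vertex on the chordless $5$-cycle, which is impossible. The same holds for $B$.

Finally, $\{y,z,c,a,a',b',b\}$ spans $12$ edges, and so contains a circuit. The circuit contains one of $a,a',b',b$. These four vertices form a path and have degree three in the seven-vertex graph. So the circuit contains all of their edges in this graph, and therefore all seven vertices.
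\end{proof}

\section{Bipartite cuts}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{main}
Every graph with $n\ge4$ vertices and fewer than $(19n-34)/7$ edges has a bipartite cut.
\end{theorem}

Heavy independent sets already appear in~\cite{B+}, and the reinsertion of vertices of degree four below is adapted from the treatment of forest cuts in that paper. Exchanging a vertex of an independent set for some of its private neighbors is a classical device; see Fajtlowicz~\cite{Faj}.

\subsection{Proof of Theorem~\ref{main}}

Suppose that the theorem is false, and let $G$ be as in Section~\ref{sec:bad}. Give each vertex the weight $w(v):=\deg v-2$. Among the independent sets of vertices of degree at least five, choose a set $I$ of maximum total weight $w(I)$. Subject to this, choose it so that $\sum_{v\in I}\tau(v)$ is minimum. Let $L$ be the set of vertices of degree four whose tetrahedron avoids $I$, and put
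$$
L':=\{u\in L\mid x_u\notin I\},\qquad H:=G-(I\cup L).
$$
By Lemma~\ref{four}(a), the three other vertices of the tetrahedron of any $u\in L$ belong to $H$. So $L$ induces a graph of maximum degree at most one. Since $G$ is not $4$-colorable, $H$ has at least two vertices.

We claim that $H$ has no stable cut. Suppose that $V(H)$ is partitioned into an independent set $S$ and nonempty sets $X,Y$ with no edge between them. Put $J:=I$, and reinsert the vertices $u\in L$ one at a time. The triangle in the link of $u$ meets exactly one of $X,Y$, say $X$. If $x_u$ currently belongs to $Y$, add $u$ to $J$. Otherwise add $u$ to $X$. In both cases $J$ stays independent and no edge joins $X$ to $Y$. At the end $S\cup J$ is a bipartite cut of $G$, which proves the claim.

Let $R_4,R_7$ be the sets that Lemma~\ref{count} associates with $H$. There are $\sum_{v\in I}\deg v$ edges meeting $I$, and at least $3|L|+|L'|/2$ further edges meeting $L$. Hence
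\begin{equation}\label{gain}
m-2n+3\ \ge\ w(I)+|L|+\tfrac12|L'|+\tfrac14|R_4|+\tfrac17|R_7|.
\end{equation}
We show that the right-hand side is at least $5n/7$. This gives $m\ge(19n-21)/7$, the desired contradiction.

\paragraph{Distributing the charge.}
Multiply the right-hand side of \eqref{gain} by $42$, and regard it as a charge. Each $v\in I$ holds $42w(v)$, and membership in $L$, $L'$, $R_4$, $R_7$ is worth $42$, $21$, $10.5$, $6$, respectively. Our aim is to leave at least $30$ at every vertex. We apply three rules, in this order.
\begin{enumerate}
\item Each $u\in L\setminus L'$ receives $15$ from $x_u$. Every $u\in L$ now holds at least $57$, and gives $9$ to each of the other three vertices of its tetrahedron.
\item Each vertex of degree four outside $L$ receives $30$ from the vertex of $I$ in its tetrahedron.
\item Let $y\notin I$ have degree at least five, and let $b(y)$ be its current charge. If $b(y)<30$, then $y$ receives $30-b(y)$, in equal parts, from its neighbors in $I$. It has such a neighbor by the choice of $I$.
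\end{enumerate}
Every vertex outside $I$ ends with at least $30$. Note that in the third rule $b(y)\ge9$ whenever $y$ lies in a tetrahedron that avoids $I$, because that tetrahedron either meets $L$ or lies in $H$.

Fix $v\in I$, and put $d:=\deg v$. Define the {\it excess} of $v$ to be the total amount it pays, minus $15d$. We must show that the excess is at most
$$
42(d-2)-30-15d=27d-114 .
$$
For $d=5,6,7,8,9$, this allowance is $21,48,75,102,129$.

Let $U$ be the set of vertices of degree four whose tetrahedron contains $v$, and put $W:=N(v)\setminus U$. A neighbor of $v$ is {\it private} if it has degree at least five and no other neighbor in $I$. A private neighbor is {\it poor} if every tetrahedron containing it also contains $v$. Let $P$ be the set of poor neighbors, and call the vertices of $U\cup P$ {\it expensive}. An expensive neighbor contributes at most $15$ to the excess, any other private neighbor at most $6$, and every remaining neighbor at most $0$.

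Each $u\in U$ lies in exactly one triangle of the link of $v$. We call the edge of this triangle opposite to $u$ the {\it base} of $u$. We shall use five facts.
\begin{itemize}
\item[(F1)] An independent set of private neighbors has weight at most $d-2$. A private neighbor $y$ of degree $d$ satisfies $\tau(y)\ge\tau(v)$.
\item[(F2)] No expensive vertex lies on a $4$-cycle of the link. The bases are $|U|$ distinct edges of $W$, and none lies in a triangle of $W$.
\item[(F3)] An expensive vertex of degree at most five has at least two neighbors in the link.
\item[(F4)] Let $p$ be a poor vertex of degree five on a base. Then $p$ is a bowtie, lies on no other base, and lies in a triangle $\Delta_p\subset W$ that meets its base only in $p$.
\item[(F5)] Suppose that $d\le9$. If $P$ contains a triangle, then the rest of $P$ is a clique of size at most three. Moreover $|P|\le6$, with equality only if $P$ is covered by two disjoint triangles.
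\end{itemize}
Fact (F1) follows by exchanging $v$ for private neighbors. In particular, private neighbors have degree at most $d$, and form a clique when $d\le7$. For (F2), a $4$-cycle in the link forms a $K_5$ with $v$, and no expensive vertex lies in such a $K_5$. The assertions about bases follow from this and Lemma~\ref{four}(a). For (F3), the vertex either shares a tetrahedron with $v$ or has a $5$-cycle as its own link. Fact (F4) is Lemma~\ref{four}, since both tetrahedra of $p$ contain $v$. For (F5), $P$ has no $4$-cycle and no independent triple. A vertex of $P$ outside a triangle of $P$ has at most one neighbor in that triangle, so any two such vertices are adjacent. Finally, six vertices with no independent triple contain a triangle.

\paragraph{The case $d=5$.}
All private neighbors have degree five.

Suppose first that $v$ is a bowtie, with center $c$. Then $|U|\le1$, the center is not private, and there are at most two private neighbors. Each of them shares a tetrahedron with $v$, so it lies in no $K_5$, and by (F1) it is a bowtie. Its center is not $v$, by Lemma~\ref{hinge}, so it is not poor. With at most one private neighbor, the excess is thus at most $15+6=21$.

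If there are two private neighbors $y,z$, then $\{v,y,z,c\}$ is a tetrahedron, and $c$ is the center of both. Their second tetrahedra are distinct, contain $c$, and avoid $I$. Recall that $c$ has at least two neighbors in $I$. If both tetrahedra lie in $H$, then $b(y),b(z),b(c)\ge10.5$, and the excess is at most $15+2\cdot4.5-5.25<21$. Otherwise $b(c)\ge18$, so $v$ pays at most $6$ to $c$, and the excess is at most $15+2\cdot6-9<21$.

Suppose next that $v$ is not a bowtie, so that $U=\emptyset$. If $P=\emptyset$, the excess is at most $18$. Indeed, either there are at most three private neighbors, or there are four, which form a tetrahedron of $H$ and contribute at most $4.5$ each.

So let $y\in P$. By (F1), $y$ and $v$ lie in the same tetrahedra. By Lemma~\ref{five}(a) and (F2), both are plain. By Lemma~\ref{five}(b), the only triangle of the link of $v$ has a vertex of degree at least seven, so there are at most two private neighbors. If only $y$ is poor, the excess is at most $21$. If a second neighbor $z$ is poor, apply Lemma~\ref{five}(b) to $y,z$. Since $\deg v=5$, the omitted vertex $c'$ is $v$. The circuit given by the lemma avoids $I$, because $y,z$ are private, and it has no vertex of degree four in $G$. So it lies in $H$. Hence $b(y),b(z)\ge6$, and the excess is at most $18$.

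\paragraph{The case $d=6$.}
A graph on four vertices that contains a triangle has at most one edge lying in no triangle. So (F2) gives $|U|\le2$, and shows that $W$ has no triangle when $|U|=2$.

If there are at least four private neighbors, then none is poor and $|U|\le1$, so the excess is at most $15+5\cdot6=45$. It is also at most $45$ if at most three neighbors are private or belong to $U$. Two situations remain: $|U|=1$ with three private neighbors, and $|U|=2$ with two.

If the link contains a $K_4$, then this $K_4$ lies in $W$ and we are in the first situation. The private triangle shares an edge with the $K_4$, so none of its vertices is poor, and the excess is at most $33$. Assume then that the link has no $K_4$. It has at least two triangles, and by Lemma~\ref{hinge} no private neighbor lies in two of them. So a poor neighbor $y$ satisfies $\tau(y)\le1<\tau(v)$. By (F1) and (F4), it has degree five and lies on no base.

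In the first situation, poor neighbors are therefore plain. The vertex $v$ and its private neighbors form a tetrahedron with all degrees at most six, so $|P|\le1$ by Lemma~\ref{five}(b). In the second situation, a poor neighbor $y$ would force the two bases to share a vertex. The other five vertices of the link would then form two triangles with a common vertex, and (F3) would put $y$ on a $4$-cycle. Hence $P=\emptyset$. In both situations the excess is at most $2\cdot15+2\cdot6=42$.

\paragraph{The case $d=7$.}
By (F2), $|U|\le3$, and $W$ has no triangle when $|U|=3$. If there are at least four private neighbors, none is poor, and the excess is at most $3\cdot15+4\cdot6=69$. Otherwise at most five neighbors are private or belong to $U$, and the excess is at most $75$.

\paragraph{The case $d=8$.}
Since $6\cdot15+2\cdot6=102$, it suffices to show that at most six neighbors are expensive. Suppose otherwise. Choose $o\in W$ so that all the other neighbors are expensive, and put $P':=P\setminus\{o\}$. By (F2), the link has no $4$-cycle.

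Assume first that some $h\in P'$ has degree at least six. By (F1), $\deg h\le8$ and $h$ is adjacent to all the other vertices of $P'$. If $h$ is also adjacent to all of $U$, then it has at most one neighbor outside $N[v]$. The six vertices of $N(v)\setminus\{h,o\}$ then induce a graph of maximum degree at most one, and $o$ has at most one neighbor among them. So $N(v)\setminus\{h\}$ is a forest, contrary to Lemma~\ref{basic}(d).

Thus some $u\in U$ is not adjacent to $h$. As there is no $4$-cycle, its base is $po$ for some $p\in P'\setminus\{h\}$, and there is only one such $u$. So $h$ is adjacent to all five vertices of $F:=N(v)\setminus\{h,u,o\}$. The graph $F$ has maximum degree at most one, and hence has an isolated vertex $f$. If $\deg f\ge6$, then (F1) forces $P'=\{h,f\}$, which leaves five bases on three vertices. So $\deg f\le5$. If $f\ne p$, then $f$ is adjacent to neither $u$ nor $o$, again because there is no $4$-cycle, and this contradicts (F3). If $f=p$, then its only neighbors in the link are $h,u,o$, and this contradicts (F4).

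Assume next that all vertices of $P'$ have degree five. By (F5), $U\ne\emptyset$. Suppose that $|U|\ge2$, so that $|W|\le6$. If a base $pq$ has both ends in $P'$, then $\Delta_p$ and $\Delta_q$ are disjoint and cover $W$. A second base must also join these two triangles, which creates a $4$-cycle. So there are two bases $po$ and $p'o$. The triangles $\Delta_p$ and $\Delta_{p'}$ avoid $o$, and therefore intersect. Then $p,p'$ have a common neighbor in the link besides $o$, which again creates a $4$-cycle.

Hence $U=\{u\}$, and $P'$ is covered by two disjoint triangles $\Delta,\Delta'$. We may assume that $\Delta$ meets the base of $u$, and so contains a bowtie. Each vertex of $\Delta$ is a bowtie or is plain, and each bowtie of $\Delta$ has two neighbors in $N(v)\setminus\Delta$. If two vertices of $\Delta$ are plain, then the vertex $c$ of Lemma~\ref{five}(b) is $v$, and the $5$-cycle in the proof of that lemma gives each of them a neighbor in $N(v)\setminus\Delta$. So at least four edges of the link leave $\Delta$. But at most one goes to each of $u$, $o$, and $\Delta'$, a contradiction.

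\paragraph{The case $d\ge9$.}
For $d\ge10$ we have $15d\le27d-114$, and there is nothing to prove. Let $d=9$. Since $8\cdot15+6<129$, we may suppose that all nine neighbors are expensive. By (F2), $P$ has at least $9-|P|$ edges that lie in no triangle of $P$.

If $P$ contains a triangle, then by (F2) and (F5) it has at most one such edge when $|P|=6$, and at most three when $|P|\le5$. Both numbers are too small. So $P$ has no triangle. By (F4), all ends of bases then have degree at least six, and by (F1) they are pairwise adjacent. Thus there is at most one base, whereas $9-|P|\ge3$. This contradiction completes the proof.
\hfill$\square$

\section{Graphs with sparse subgraphs}

We finish with a class of graphs for which the conjectured bound holds, even for forest cuts.

\begin{theorem}\label{hereditary}
Let $G$ be a graph on $n\ge4$ vertices in which every subgraph on $k\ge4$ vertices has fewer than $3k-6$ edges. Then some link of $G$ is a forest, and $G$ has a forest cut.
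\end{theorem}
\begin{proof}
Regard the triangles of $G$ as vectors in its cycle space over $\mathbb F_2$. We claim that they are linearly independent. Otherwise take a minimal dependent family of $f$ triangles. Its union is a connected graph with $k\ge4$ vertices and $e$ edges, in which every edge is covered at least twice. Hence $2e\le3f$ and $f-1\le e-k+1$. These give $e\ge3k-6$, contrary to our assumption.

Suppose that every link contains a cycle. Replace each vertex $v$ by one copy for each component of its link, and attach each edge $vu$ to the copy whose component contains $u$. The link of a copy is isomorphic to its component. The triangles of the new graph correspond to those of $G$, so they are still independent.

Consider a connected component $K$ of the new graph, with $e$ edges and $f$ triangles. Suppose that $i$ of its vertices have a cycle in their link, and that the other $t$ have a tree as their link. Counting the edges of the links gives $3f\ge2e-t$, and independence gives $f\le e-(i+t)+1$. Hence
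$$
e\ge3i+2t-3.
$$
If $t\le1$, then $i\ge1$ and $e\ge3(i+t)-4$. The image of $K$ in $G$ would then have $e$ edges and between four and $i+t$ vertices, which is impossible. So $t\ge2$ and $e>3i$. Every vertex of $G$ has a copy with a cycle in its link, so summing over the components gives $m>3n$, a contradiction.

Let $v$ be a vertex whose link is a forest. If $N[v]\ne V$, this link is a forest cut. Otherwise $G-v$ is a forest on at least three vertices. It has a cut of size at most one, and adding $v$ gives a forest cut of $G$.
\end{proof}

\noindent{\it Remark.} The words ``fewer than'' in Theorem~\ref{hereditary} cannot be replaced by ``at most'', as the graphs built from a triangle in the introduction show.

\end{document}
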